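\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\St}{\mathfrak S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Serre fibrations at critical values]{Milnor fibers along arcs and Serre fibrations at critical values of polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial map from $\R^m$ to $\R^n$, or any continuous semialgebraic map, and let $t_0$ be an arbitrary point of the target. We prove that finitely many arcs decide whether $f$ is a Serre fibration over a small ball centered at $t_0$. The arcs can be chosen freely once a suitable stratification is fixed. This removes the regularity hypothesis from a theorem of Ishikawa and Nguyen. We also characterize the fibration property by Milnor fibers along arcs and relative homotopy groups. For all $m>n\geq 2$, explicit polynomial maps show that the arcs starting at $t_0$ are not enough, and that a stratification which merely trivializes $f$ is not enough either.
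\end{abstract}

\maketitle

\section{Introduction}

Let $f:\R^m\to\R^n$ be a polynomial map. The values near which $f$ is not a locally trivial fibration form its bifurcation set. Away from the critical values, this set has been described topologically when the fibers have small dimension. This was done by M.~Suzuki~\cite{Suz74} and by H.V.~H\`a and D.T.~L\^e~\cite{HL84} for complex polynomials of two variables, by M.~Tib\u{a}r and A.~Zaharia~\cite{TZ99} and by C.~Joi\c{t}a and M.~Tib\u{a}r~\cite{JT17,JT18} for families of curves, and by M.~Ishikawa and T.-T.~Nguyen~\cite{IN24} for families of real surfaces. In general a regular value can be a bifurcation value although all nearby fibers are connected and diffeomorphic~\cite{JT25}.

One can ask instead near which values $f$ is a Serre fibration. Following~\cite{IN22}, we call the other values {\it homotopically atypical}. G.~Meigniez showed that a surjective homotopic submersion is a Serre fibration as soon as it is one over every arc~\cite[Corollary 14]{Mei02}, and that straight lines suffice over a Euclidean base~\cite[Corollary 19]{Mei02}. Ishikawa and Nguyen~\cite[Theorem 1.1]{IN22} reduced the test to finitely many arcs for a polynomial map that is a submersion over a small ball centered at $t_0$: it is enough to take one arc from $t_0$ into each stratum. A polynomial map with critical points need not be a homotopic submersion, and these results do not apply to it.

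In this paper we give a finite test at every value, critical or not. It holds for every {\it semialgebraic map} $f:X\to Y$, by which we mean a continuous map with semialgebraic graph between semialgebraic sets $X\subset\R^m$ and $Y\subset\R^n$. We assume neither smoothness, properness nor surjectivity. A point $x\in X$ is {\it regular} if $f$ is a $C^1$ submersion of $C^1$ manifolds near $x$, and {\it critical} otherwise.

The arcs are the following. A {\it stratification for $f$} is a finite partition $\St$ of $Y$ into semialgebraic sets over each of which $f$ is topologically locally trivial. Let $D$ be a small open ball of $Y$ centered at $t_0$; the meaning of ``small'' is fixed in Section~\ref{sec22}. The connected components of the intersections of $D$ with the members of $\St$ are the {\it strata} of $D$. An {\it arc} is the image of an embedding $\gamma:[0,1]\to Y$. It {\it starts} at $\gamma(0)$, and it {\it runs in} a set $Z$ if $\gamma((0,1])\subset Z$.
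\begin{itemize}
\item For each stratum $S\ne\{t_0\}$ of $D$, choose an arc $\delta_S$ that starts at $t_0$ and runs in $S$. These are the {\it s-arcs} of~\cite{IN22}.
\item For each pair of distinct strata $S,S'$ of $D$ with $S\cap\overline{S'}\ne\emptyset$, choose a semialgebraic arc $\delta_{S,S'}$ that starts at a point of $S$ and runs in $S'$. We call it a connecting arc, or {\it c-arc}.
\end{itemize}

\begin{thm}\label{thm1}
Let $f:X\to Y$ be a semialgebraic map. Every stratification for $f$ has a refinement such that, for every $t_0\in Y$, every small ball $D$ centered at $t_0$ and every choice of the s-arcs and c-arcs, the following are equivalent:
\begin{itemize}
\item[(1)] $f$ is a Serre fibration over $D$.
\item[(2)] $f$ is a Hurewicz fibration over $D$.
\item[(3)] $f$ is a Serre fibration over each s-arc, and over each c-arc $\delta_{S,S'}$ such that $S$ contains a critical value.
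\end{itemize}
If $X$ is locally compact, for instance if $f$ is a polynomial map on $\R^m$, then only the c-arcs with $S'$ open in $Y$ are needed in $(3)$, and these conditions are also equivalent to:
\begin{itemize}
\item[(4)] $f$ is a Serre fibration over each c-arc $\delta_{S,S'}$ such that $S'$ is open in $Y$.
\end{itemize}
If $D$ contains no critical value, then $(1)$--$(3)$ are equivalent without any refinement.
\end{thm}

For polynomial maps, the last sentence gives back the theorem of Ishikawa and Nguyen. The refinement does not depend on $t_0$, and it is constructed without deciding where $f$ is a fibration.

Theorem~\ref{thm1} is accompanied by a criterion in terms of homotopy groups, which extends~\cite[Theorem 1.2]{IN22}. Let $B(x,r)$ denote the open Euclidean ball with center $x$ and radius $r$. If $\delta$ is an arc starting at $f(x)$ with a semialgebraic parametrization $\gamma$, the {\it Milnor fiber at $x$ along $\delta$} is
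\[
 M_\delta(x)=f^{-1}(\gamma(s))\cap B(x,r),\qquad 0<s\ll r\ll 1 .
\]

\begin{thm}\label{thm2}
Let $f:X\to Y$ be a semialgebraic map with an arbitrary stratification, and let $D$ be a small ball centered at a point $t_0\in Y$. Then $f$ is a Serre fibration over $D$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] All Milnor fibers at the critical points in $f^{-1}(D)$ are contractible.
\item[(b)] For each of the chosen s-arcs $\delta_S$, the fiber $f^{-1}(t_0)$ meets every path component of $f^{-1}(\delta_S)$, and $\pi_i(f^{-1}(\delta_S),f^{-1}(t_0),x_0)$ is trivial for all $i\geq1$ and all $x_0\in f^{-1}(t_0)$.
\end{itemize}
If $X$ is locally compact, it is enough in $(a)$ to use the arcs running in a prescribed dense semialgebraic subset of $Y$.
\end{thm}

For a polynomial map one may therefore use arcs of regular values in (a), so that the Milnor fibers are smooth manifolds. We also obtain tests whose arcs do not depend on the map.

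\begin{thm}\label{thm3}
\begin{itemize}
\item[(1)] A semialgebraic map that is a Serre fibration over every semialgebraic arc is a Hurewicz fibration.
\item[(2)] For all $m,n,d$ there is an integer $N$ with the following property. Let $f:\R^m\to\R^n$ be a polynomial map of degree at most $d$ and $U\subset\R^n$ be open. Then $f$ is a Serre fibration over $U$ if and only if it is one over every arc in $U$ parametrized by polynomials of degree at most $N$.
\item[(3)] The homotopically atypical values of a semialgebraic map form a semialgebraic set. The polynomial maps $\R^m\to\R^n$ of degree at most $d$ that are Serre fibrations form a semialgebraic subset of the space of coefficients.
\end{itemize}
\end{thm}

The simplest possible extension of~\cite[Theorem 1.1]{IN22} would be the same statement with no hypothesis on $t_0$. The next theorem shows that this is true exactly when $n=1$.

\begin{thm}\label{thm4}
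Let $m>n>0$. If $n=1$, then, for any stratification and any $t_0$, a polynomial map $\R^m\to\R^n$ that is a Serre fibration over the chosen s-arcs is a Serre fibration over $D$. If $n\geq2$, the following hold.
\begin{itemize}
\item[(1)] There is a polynomial map $f:\R^m\to\R^n$ for which $0$ is homotopically atypical, although $f^{-1}(0)$ is non-empty and contains no critical point, and $f$ is a Serre fibration over every semialgebraic s-arc at $0$ of every stratification.
\item[(2)] For every $k\geq2$ there is a polynomial map $f:\R^m\to\R^n$ for which $0$ is homotopically atypical, although $f$ is a Serre fibration over every polynomial arc of degree less than $k$. Moreover, a linear subspace and its complement form a stratification for $f$.
\end{itemize}
\end{thm}

By (1), arcs starting away from $t_0$ are necessary in Theorem~\ref{thm1}. In (2) all s-arcs and c-arcs can be taken to be segments, so the refinement is necessary as well. Part (2) also shows that straight lines do not suffice in the presence of critical points, and that $N$ in Theorem~\ref{thm3} must grow with $d$. In~\cite{IN22} the hypothesis is stated as ``$t_0$ is a regular value'', while the proofs use that $f$ is a submersion over the whole ball. Part (1) shows that the hypothesis has to be understood in this stronger sense.

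Several of the ideas used here have earlier sources. The use of Michael's selection theorem to construct fibrations and slicing functions, and so to pass from Serre to Hurewicz fibrations, goes back to E.~Dyer and M.-E.~Hamstrom~\cite{DH58} and G.S.~Ungar~\cite{Ung69}; the new content of Theorem~\ref{thm1} lies in conditions (3) and (4). Pushing compact sets into nearby fibers is the method of~\cite{Mei02,IN22}. A.~Hatcher~\cite{Hat75} characterized the simplicial maps of compact polyhedra that are fibrations, but polynomial maps with $n\geq2$ are in general not triangulable. Theorem~\ref{thm3}~(1) is analogous to the valuative criterion for universal local acyclicity in \'etale cohomology~\cite{HS23}, and our refinement uses a variant of Whitney's wings~\cite{Whi65}.

Section~2 collects the tools that we quote. In Section~3 we show that the fibration property over arcs gives a local lifting property over the whole target. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Section~4. Section~5 contains the examples and the proof of Theorem~\ref{thm4}.

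\section{Preliminaries}

For a semialgebraic map $f:X\to Y$, a point $t\in Y$ and a subset $W\subset Y$, we write
\[
 F_t=f^{-1}(t),\qquad F_t(x,r)=F_t\cap B(x,r),\qquad X_W=f^{-1}(W),
\]
and $f_W:X_W\to W$ for the restriction of $f$. The closed unit $k$-ball is $B^k$. An {\it equivalence} is a weak homotopy equivalence; in particular it is bijective on path components. Contractible spaces are non-empty, and fibrations are not required to be surjective. Being a Serre fibration is a local property on the base. Over a metrizable base the same is true for Hurewicz fibrations~\cite{Hur55}.

\subsection{Semialgebraic sets}

We freely use the Tarski--Seidenberg theorem, cylindrical decomposition, triangulation, curve selection and semialgebraic choice, for which we refer to~\cite{BCR98,Dri98}. We also need the following facts.

\begin{itemize}
\item[(S1)] (Hardt's theorem, \cite[Theorem 9.3.2]{BCR98}.) Given a semialgebraic map $E\to T$ and finitely many semialgebraic subsets of $E$, there is a finite semialgebraic partition of $T$ such that, over each piece, the map is semialgebraically trivial compatibly with these subsets. Hence stratifications for $f$ exist. Also, in a semialgebraic family of pairs of spaces, the parameters at which the pair has a given topological property form a semialgebraic set.

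\item[(S2)] If $E$ is semialgebraic and $x\in E$, then $E\cap B(x,r)$ is an open cone, hence contractible, for all small $r$. The set $E$ deformation retracts onto a compact semialgebraic subset~\cite{DK84}, which we call a {\it core}. It is completely metrizable, being a $G_\delta$ set, and it is an ANR, being finite-dimensional and locally contractible.

\item[(S3)] (See~\cite[Chapter IV]{Hu65}.) Let $A$ be a closed subset of a metric space $P$ and let $E$ be an ANR. Two maps $P\to E$ that agree on $A$ are homotopic on a neighborhood of $A$. A map $A\to E$ extends to $P$ if it is homotopic to a map that extends. Moreover, a closed inclusion of ANRs is a cofibration. Thus a closed semialgebraic subset of a semialgebraic set is a strong deformation retract whenever its inclusion is an equivalence.

\item[(S4)] Let $h(a,\eta)$ be a possibly discontinuous semialgebraic function of a parameter $a$ and a real variable $\eta$. There is an integer $e\geq1$ such that every $h(a,\cdot)$ satisfies a non-zero polynomial equation $P(\eta,h)=0$ of degree less than $e$. If $h(a,\cdot)$ is defined, positive and bounded for small $\eta>0$, then $h(a,\eta)>\eta^e$ for all $\eta$ that are small enough in terms of $a$.
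\end{itemize}

To see (S4), describe the graph of $h$ by finitely many polynomials and let $P$ be the product of those that do not vanish identically at the given $a$. It vanishes on the graph of $h(a,\cdot)$, which has no interior. For the inequality, divide $P$ by a power of $h$ so that $P(\eta,0)\not\equiv0$, and use $|P(\eta,0)|\leq\mathrm{const}\cdot h(a,\eta)$.

\subsection{Small balls and their cells}\label{sec22}

Let $\St$ be a stratification for $f$ and $t_0\in Y$. Apply (S1) to the distance from $t_0$ on $\R^n$ and to the members of $\St$, and triangulate a small sphere compatibly with $\St$. For all small $\rho$ this gives a semialgebraic homeomorphism between $B(t_0,\rho)$ and the open cone over a triangulated sphere, in which the cone parameter is the distance from $t_0$ and the trace of each member of $\St$ is a union of cells. Here a {\it cell} is either $\{t_0\}$ or the open cone, without its vertex, over an open simplex. For such $\rho$ we call $D=Y\cap B(t_0,\rho)$ a {\it small ball}.

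Each cell $\sigma\subset D$ is an open simplex having $t_0$ as a vertex, and $f_\sigma$ is a trivial fibration. The closure $\bar\sigma$ of $\sigma$ in $D$ is the union of $\sigma$ and some of its open faces, and it contains $t_0$. If $D'\subset D$ is a concentric ball and $S$ is a stratum of $D$, then $S\cap D'$ is homeomorphic to $S$, and so it is path-connected.

\subsection{Slicing functions}

\begin{dfn}
Let $\Gamma\subset X\times Y$ be the graph of $f$. A {\it local slicing function} is a continuous map $\lambda:\Omega\to X$ on an open neighborhood $\Omega$ of $\Gamma$ in $X\times Y$ such that
\[
 f(\lambda(x,t))=t\quad\text{and}\quad\lambda(x,f(x))=x .
\]
It is {\it global} if $\Omega=X\times Y$.
\end{dfn}

A map with a global slicing function is a Hurewicz fibration, because $\lambda(g,h_\tau)$ lifts a homotopy $h_\tau$ of $f\circ g$. Local slicing functions will come from the following theorem.

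\begin{thm}[Michael, {\cite[Theorem 1.2]{Mic56}}]\label{michael}
Let $P$ be a metric space of dimension at most $k+1$, let $A\subset P$ be closed, and let $E$ be a complete metric space. Let $\Phi$ assign to each $p\in P$ a non-empty closed subset of $E$. Assume that
\begin{itemize}
\item[(i)] $\{p\mid\Phi(p)\cap V\ne\emptyset\}$ is open for each open set $V\subset E$, and
\item[(ii)] each neighborhood $V$ of a point of $E$ contains a neighborhood $V'$ of that point such that, for all $p\in P$ and $i\leq k$, every map $S^i\to\Phi(p)\cap V'$ is null-homotopic in $\Phi(p)\cap V$.
\end{itemize}
Then every continuous selection of $\Phi$ on $A$ extends to a continuous selection on a neighborhood of $A$.
\end{thm}

\section{Fibrations over arcs}

Let $f:X\to Y$ be a semialgebraic map. For $x\in X$, $t\in Y$ and $0<\eta<\ve$, consider the inclusion
\[
 \iota_t(x,\eta,\ve):F_t(x,\eta)\longrightarrow F_t(x,\ve).
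\]
We call it {\it inessential} if its target is non-empty and it is homotopic to a constant map; the source may be empty. Otherwise we call it {\it essential}. By (S1) this is a semialgebraic condition on $(x,\eta,\ve,t)$. An inclusion that factors through an inessential one is inessential.

\begin{dfn}
The map $f$ satisfies {\it condition} (L) {\it at} $x\in X$ if, for every $\ve>0$, there is $\eta\in(0,\ve)$ such that $\iota_t(x,\eta,\ve)$ is inessential for all $t\in Y\cap B(f(x),\eta)$. It satisfies (L) if it does so at every point.
\end{dfn}

\begin{rem}\label{remL}
Condition (L) passes from $f$ to $f_W$. Since the fibers are locally contractible, (L) holds at every point near which $f$ is topologically the projection of a product. In particular it holds at regular points, and it holds for locally trivial fibrations.
\end{rem}

Our goal in this section is the following chain of implications.

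\begin{thm}\label{local}
Each of the following conditions implies the next one:
\begin{itemize}
\item[(1)] $f$ is a Serre fibration over every semialgebraic arc in $Y$.
\item[(2)] All Milnor fibers of $f$ are contractible.
\item[(3)] $f$ satisfies {\rm (L)}.
\item[(4)] $f$ has a local slicing function.
\end{itemize}
In particular, if $f$ is a Serre fibration over a semialgebraic set $W$, then $f_W$ satisfies~{\rm (L)}.
\end{thm}

\subsection{Milnor fibers along an arc}

Let $\gamma:[0,1]\to Y$ be a semialgebraic embedding with image $\delta$, and let $x\in F_{\gamma(0)}$. The first lemma makes the definition of $M_\delta(x)$ precise.

\begin{lemma}\label{milnor}
There are $s_0,\ve_0>0$ and a function $\xi:(0,s_0)\to[0,\ve_0)$ with $\lim_{s\to0}\xi(s)=0$ such that, for $0<s<s_0$ and $\xi(s)<r\leq r'<\ve_0$, the homeomorphism type of $F_{\gamma(s)}(x,r)$ does not depend on $(s,r)$, and the inclusion $F_{\gamma(s)}(x,r)\subset F_{\gamma(s)}(x,r')$ is a homotopy equivalence.
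\end{lemma}

\begin{proof}
Apply (S1) to the family $F_{\gamma(s)}(x,r)$ and to the map $X_\delta\to\R^2$ given by $y\mapsto(\gamma^{-1}(f(y)),|y-x|)$. Take a cylindrical decomposition of the $(s,r)$-plane compatible with the two partitions and with the line $r=0$. Over an interval $(0,s_0)$ it is given by the graphs of finitely many functions, each of which has a finite or infinite limit as $s\to0$. Let $\xi$ be the largest one with limit $0$. For suitable $\ve_0$ and smaller $s_0$, the region $\{0<s<s_0,\ \xi(s)<r<\ve_0\}$ lies in a single piece of the decomposition. This gives the first assertion. It also shows that the distance from $x$ on $F_{\gamma(s)}$ is a trivial fibration over $(\xi(s),\ve_0)$. Hence both sets in the second assertion deformation retract onto $F_{\gamma(s)}\cap\overline{B(x,r'')}$, where $\xi(s)<r''<r$.
\end{proof}

\begin{lemma}\label{serremilnor}
If $f_\delta$ is a Serre fibration, then $M_\delta(x)$ is contractible.
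\end{lemma}

\begin{proof}
Identify $\delta$ with $[0,1]$ by $\gamma$. Lifting $\gamma$ with initial point $x$ shows that $M_\delta(x)$ is not empty. Choose a decreasing sequence $r_j\to0$, with $r_1<\ve_0/2$, such that each $X_\delta\cap B(x,r_j)$ is contractible. Choose $s_j\to0$ with $\xi(s_j)<r_j$.

Suppose that $M_\delta(x)$ is not contractible. Then, for some $k\geq0$ and all $j$, there is a map $\alpha_j:S^k\to F_{s_j}(x,r_j)$ that is not null-homotopic. Extend it to $\beta_j:B^{k+1}\to X_\delta\cap B(x,r_j)$, and join $\beta_j$ to $\beta_{j+1}$ by a homotopy in $X_\delta\cap B(x,r_j)$. Since $r_j\to0$, these homotopies form a continuous map
\[
 \beta:B^{k+1}\times[0,1]\to X_\delta,\qquad \beta(\cdot,1/j)=\beta_j,\quad\beta(\cdot,0)\equiv x .
\]
Fix $b_0\in S^k$ and put
\[
 h_\tau(b,u)=(1-\tau)f(\beta(b,u))+\tau f(\beta(b_0,u)),\qquad\tau\in[0,1].
\]
This homotopy is constant on $B^{k+1}\times\{0\}$. It therefore has a lift $H_\tau$ with $H_0=\beta$ and $H_\tau(\cdot,0)\equiv x$. By uniform continuity, for large $j$ all the maps $H_\tau(\cdot,1/j)$ take values in $B(x,\ve_0/2)$.

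We have $h_\tau(b,1/j)=s_j$ if $b\in S^k$ or $\tau=1$. Thus $H_\tau(\cdot,1/j)|_{S^k}$ is a homotopy in $F_{s_j}(x,\ve_0/2)$ from $\alpha_j$ to a map that extends over $B^{k+1}$ in the same set. So $\alpha_j$ is null-homotopic in $F_{s_j}(x,\ve_0/2)$, contrary to Lemma~\ref{milnor}.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}

Curve selection turns information along individual arcs into a uniform statement.

\begin{lemma}\label{selection}
Let $x\in X$ and let $Z\subset Y$ be semialgebraic. Suppose that $M_\delta(x)$ is contractible for every semialgebraic arc $\delta$ that starts at $f(x)$ and runs in $Z$. Then, for every $\ve>0$, there is $\eta\in(0,\ve)$ such that $\iota_t(x,\eta,\ve)$ is inessential for all $t\in Z\cap B(f(x),\eta)$.
\end{lemma}

\begin{proof}
If this fails for some $\ve$, then $(0,f(x))$ lies in the closure of the semialgebraic set
\[
 \{(\eta,t)\in(0,\ve)\times Z\mid \iota_t(x,\eta,\ve)\text{ is essential}\}.
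\]
Choose a semialgebraic path $(\eta(s),\gamma(s))$ that starts at $(0,f(x))$ and lies in this set for $s>0$. After shortening, $\gamma$ is constant or injective. Fix a sufficiently small $r<\ve$. Then $F_{\gamma(s)}(x,r)$ is contractible for all small $s>0$, by (S2) in the constant case and by hypothesis in the injective case. For small $s$ we also have $\eta(s)<r$, so $\iota_{\gamma(s)}(x,\eta(s),\ve)$ factors through a contractible space. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Lemma~\ref{serremilnor} gives (1) $\Rightarrow$ (2), and Lemma~\ref{selection} with $Z=Y$ gives (2) $\Rightarrow$ (3). Assume (3). The target of an inessential inclusion is non-empty, so $f$ is an open map. We apply Theorem~\ref{michael} to
\[
 P=X\times f(X),\qquad A=\Gamma,\qquad E=X,\qquad\Phi(x,t)=F_t ,
\]
where $X$ is given a complete metric by (S2). Condition (i) holds since $f$ is open. Condition (ii) holds for every $k$: for $V=X\cap B(x,\ve)$, take $V'=B(x,\eta)\cap f^{-1}(B(f(x),\eta))$ with $\eta$ as in (L). Hence the selection $(x,f(x))\mapsto x$ extends to a neighborhood of $\Gamma$ in $P$. Since $P$ is open in $X\times Y$, this proves (4). The last assertion is (1) $\Rightarrow$ (3) for $f_W$.
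\end{proof}

\subsection{Reduction to general fibers}

\begin{prop}\label{generic}
Let $X$ be locally compact. Suppose that, for all $x\in X$ and $\ve>0$, there is $\eta\in(0,\ve)$ such that $\iota_t(x,\eta,\ve)$ is inessential for all $t$ in a dense subset of $Y\cap B(f(x),\eta)$. Then $f$ satisfies {\rm (L)}.
\end{prop}

\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[$(*)$] Let $X\cap\overline{B(x,\ve)}$ be compact, and let $W\subset Y$ be a semialgebraic set such that $f_W$ satisfies (L). If $t\in W$ lies in the closure of the set of $t'\in W$ for which $\iota_{t'}(x,\eta,\ve)$ is inessential, then $\iota_t(x,\eta,2\ve)$ is inessential.
\end{itemize}
Choose a path $\gamma$ in $W$ such that $\gamma(0)=t$ and $\iota_{\gamma(s)}(x,\eta,\ve)$ is inessential for $s>0$. Let $\lambda$ be a local slicing function of $f_W$ and $K$ be a core of $F_t(x,\eta)$. For small $s\geq0$, the map $\varphi_s=\lambda(\cdot,\gamma(s))$ is defined on $K$ and sends it into $F_{\gamma(s)}(x,\eta)$. The map $\psi=\lambda(\cdot,t)$ is defined, with values in $F_t(x,2\ve)$, on a neighborhood of $F_t\cap\overline{B(x,\ve)}$ in $X_W$. By the compactness assumption, this neighborhood contains $F_{\gamma(s)}(x,\ve)$ for small $s$. So $F_t(x,2\ve)$ is not empty. The maps $\psi\circ\varphi_s:K\to F_t(x,2\ve)$ form a homotopy that begins with the inclusion, and for $s>0$ they factor through $\iota_{\gamma(s)}(x,\eta,\ve)$. This proves $(*)$.

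By (S1), $f$ is locally trivial over a dense open semialgebraic set $Y^0\subset Y$. Take $x$ and $\ve$ such that $X\cap\overline{B(x,2\ve)}$ is compact, and take $\eta$ as in the hypothesis. By $(*)$ with $W=Y^0$, the map $\iota_t(x,\eta,2\ve)$ is inessential for all $t\in Y^0\cap B(f(x),\eta)$. This holds for every $x$ and every small $\ve$. Together with the local contractibility of the fibers, it shows that $f_W$ satisfies (L) for $W=Y^0\cup\{a\}$ and every $a\in Y$. Now apply $(*)$ to this $W$, with $2\ve$ in place of $\ve$. It follows that $\iota_a(x,\eta,4\ve)$ is inessential for all $a\in Y\cap B(f(x),\eta)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}

Two steps are needed. We first show that, under (L), the s-arcs detect the fibration property. We then construct a stratification whose c-arcs detect (L).

\subsection{From local to global slicing functions}\label{sec41}

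In this subsection the stratification is arbitrary, $D$ is a small ball centered at $t_0$, and {\it we assume that $f_D$ satisfies} (L). Let $\lambda$ be a local slicing function of $f_D$ and $K$ be a core of $F_{t_0}$. Fix a concentric ball $D'\subset D$ and any continuous family of maps
\[
 c_t:K\to F_t\qquad(t\in D')
\]
such that $c_{t_0}$ is the inclusion. Since $K$ is compact, $c_t=\lambda(\cdot,t)$ is such a family if $D'$ is small enough. For any $W\subset Y$,
\begin{equation}\label{eqc}
 \text{$c_t\simeq c_{t_0}$ as maps into $X_W$ if a path in $W\cap D'$ joins $t_0$ to $t$.}
\end{equation}

We call a stratum $S$ of $D$ {\it good} if $c_t$ is an equivalence for $t\in S\cap D'$. This does not depend on $t$, because $S\cap D'$ is path-connected and $f$ is locally trivial over it. The stratum containing $t_0$ is good.

\begin{lemma}\label{push}
Let $S$ be a stratum of $D$. Let $(W,W')$ be either $(\delta_S,\delta_S\setminus\{t_0\})$, or $(\bar\sigma,\sigma)$ for a cell $\sigma\subset S$. Then $F_t\subset X_W$ is an equivalence for all $t\in W'$, and $F_{t_0}\subset X_W$ is an equivalence if and only if $S$ is good.
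\end{lemma}

\begin{proof}
The map $f$ is trivial over the contractible set $W'$, so $F_t\subset X_{W'}$ is an equivalence. Moving linearly towards a point of $W'$, in the interval or in the simplex, gives a homotopy $h_\tau:W\to W$ with $h_0=\mathrm{id}$ and $h_\tau(W)\subset W'$ for $\tau>0$. Let $g:(B^k,\partial B^k)\to(X_W,X_{W'})$ be a map, where $k\geq0$. By compactness, $\lambda(g,h_\tau\circ f\circ g)$ is defined for small $\tau$. It is a homotopy of maps of pairs from $g$ to a map into $X_{W'}$. Hence $X_{W'}\subset X_W$ is an equivalence, and the first assertion follows. The second follows from the first and~\eqref{eqc}, applied to a point $t\in W'$ close to $t_0$.
\end{proof}

\begin{lemma}\label{carc}
If $f$ is a Serre fibration over a c-arc $\delta_{S,S'}$, then $S$ is good if and only if $S'$ is good.
\end{lemma}

\begin{proof}
An initial piece $\delta$ of the arc starts at a point $t$ of a cell $\sigma\subset S$ and runs in a single cell $\sigma'\subset S'$. Then $\bar\sigma\subset\bar\sigma'$. Let $t'$ be the other endpoint of $\delta$. The inclusions of $F_t$ and $F_{t'}$ in $X_\delta$ are equivalences by hypothesis. The inclusions $F_{t'}\subset X_{\bar\sigma'}$ and $F_t\subset X_{\bar\sigma}$ are equivalences by Lemma~\ref{push}. It follows successively that $X_\delta$, $F_t$ and $X_{\bar\sigma}$ are included in $X_{\bar\sigma'}$ by equivalences. The second assertion of Lemma~\ref{push} completes the proof.
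\end{proof}

\begin{prop}\label{global}
If $f_D$ satisfies {\rm (L)} and all strata of $D$ are good, then $f_D$ has a global slicing function. In particular, it is a Hurewicz fibration.
\end{prop}

\begin{proof}
We may assume that $Y=D$ and $X=X_D$.

{\it Step 1: every inclusion $F_t\subset X$ is an equivalence.}
We show that $F_{t_0}\subset X_W$ is an equivalence for every non-empty closed union $W$ of cells, by induction on the number of cells. If $W\ne\{t_0\}$, let $\sigma$ be a cell of $W$ of maximal dimension. The inclusions of $F_{t_0}$ in $X_{W\setminus\sigma}$ and in $X_{\bar\sigma\setminus\sigma}$ are equivalences by induction, and its inclusion in $X_{\bar\sigma}$ is one by Lemma~\ref{push}. By (S3), $X_{\bar\sigma\setminus\sigma}$ is a strong deformation retract of $X_{\bar\sigma}$. Hence $X_{W\setminus\sigma}$ is a strong deformation retract of $X_W$, which completes the induction. Consequently $X_{\bar\sigma}\subset X$ is an equivalence for every cell $\sigma$, and Step 1 follows from Lemma~\ref{push}.

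{\it Step 2: for each cell $\sigma$ there is a homotopy $H_\tau:X\times\sigma\to X$ such that}
\[
 H_0(x,t)=x,\qquad f(H_1(x,t))=t,\qquad H_\tau(x,t)=x\ \text{ if }f(x)=t .
\]
By Step 1 and the triviality of $f_\sigma$, the inclusion $X_\sigma\subset X$ is an equivalence. So is the inclusion of the graph of $f_\sigma$ in $X\times\sigma$. Let $(b_\tau,a_\tau)$ be a strong deformation retraction of $X\times\sigma$ onto this graph. A trivialization of $f_\sigma$ gives a global slicing function $\theta$ of $f_\sigma$. Put $H_\tau=b_{2\tau}$ for $\tau\leq1/2$ and $H_\tau=\theta(b_1,a_{2-2\tau})$ for $\tau\geq1/2$. The two formulas agree at $\tau=1/2$ since $f\circ b_1=a_1$, and $H_\tau$ has the stated properties.

{\it Step 3: construction of the slicing function.}
Number the cells $\sigma_1,\dots,\sigma_l$ in order of increasing dimension, and consider the closed subsets
\[
 A_j=\Gamma\cup\bigl(X\times(\sigma_1\cup\dots\cup\sigma_j)\bigr)\qquad(0\leq j\leq l)
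\]
of $X\times D$. We construct maps $\Lambda_j:X\times D\to X$ such that $\Lambda_j(x,f(x))=x$ for all $x$, and $f(\Lambda_j(x,t))=t$ on $A_j$. Then $\Lambda_l$ is a global slicing function. Let $\Lambda_0$ be the projection.

Given $\Lambda_{j-1}$, the map $\mu(x,t)=\lambda(\Lambda_{j-1}(x,t),t)$ is defined near $A_{j-1}$ and agrees with $\Lambda_{j-1}$ on $A_{j-1}$. By (S3) the two maps are homotopic on a closed neighborhood $Q$ of $A_{j-1}$, and so $\mu|_Q$ extends to a map $\Lambda':X\times D\to X$. On $Q$ we have $f(\Lambda'(x,t))=t$. Let $H_\tau$ be the homotopy of Step 2 for $\sigma_j$, and define $G_\tau:A_j\to X$ by
\[
 G_\tau(x,t)=\begin{cases}\Lambda'(x,t)&\text{on }A_j\cap\Int Q,\\ H_\tau(\Lambda'(x,t),t)&\text{on }A_j\setminus A_{j-1}.\end{cases}
\]
These two open sets cover $A_j$, and the formulas agree on their intersection. Since $G_0=\Lambda'|_{A_j}$, the map $G_1$ extends to $X\times D$ by (S3). We take this extension as $\Lambda_j$.
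\end{proof}

\subsection{The refinement}\label{sec42}

Let $\St^0$ be a stratification for $f$. By (S1), the set of all $(x,\eta,\ve,t)$ with $x\in X$, $0<\eta<\ve$ and $t\in Y$ has a finite semialgebraic partition $\mathcal C$ such that the homeomorphism type of the pair $(F_t(x,\ve),F_t(x,\eta))$ is constant on each piece. For $C\in\mathcal C$ put
\[
 T_C(x,\eta,\ve)=\{t\in Y\cap B(f(x),\eta)\mid(x,\eta,\ve,t)\in C\}.
\]
{\it If $X$ is locally compact, we replace this set by its interior in $Y$}, keeping the notation. We say that $C$ {\it occurs} at $(x,\ve)$ if $T_C(x,\eta,\ve)\ne\emptyset$ for all small $\eta>0$.

Let $Z_C$ be the semialgebraic set of the values $f(x)$ such that $C$ occurs at $(x,\ve)$ for some $\ve$. For $a\in Z_C$, choose semialgebraically a pair $(x(a),\ve(a))$ at which $C$ occurs and such that $f(x(a))=a$. Partition $Z_C$ into finitely many semialgebraic sets $Z$, each locally closed in $\R^n$ and contained in a member of $\St^0$, on which $x(a)$ and $\ve(a)$ are continuous. For one such $Z$, and for $a\in Z$ and $0<\eta<\ve(a)$, put
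\[
 T(a,\eta)=T_C(x(a),\eta,\ve(a)),\qquad
 h(a,\eta)=\sup_{t\in T(a,\eta)}\dist(t,Z),
\]
where the supremum of the empty set is $0$. Note that $h(a,\eta)\leq\eta$. Let $e$ be the integer given by (S4) for $h$, and define the {\it wing}
\[
 V_{C,Z}=\bigcup_{a\in Z,\ 0<\eta<\ve(a)}\{t\in T(a,\eta)\mid\dist(t,Z)>\eta^e\}.
\]
This semialgebraic set is disjoint from $Z$. It is open in $Y$ if $X$ is locally compact.

Let $\St$ be the set of open simplices of a semialgebraic triangulation of $Y$ that is compatible with $\St^0$ and with all the sets $Z$ and $V_{C,Z}$. This is the refinement in Theorem~\ref{thm1}. The union of its members that are open in $Y$ is dense.

\begin{prop}\label{wing}
Let $D$ be a small ball for $\St$, and suppose that $f_D$ does not satisfy {\rm (L)}. Then $D$ has distinct strata $S,S'$ with $S\cap\overline{S'}\ne\emptyset$ such that $S$ contains a critical value and $f$ is not a Serre fibration over any c-arc from $S$ to $S'$. If $X$ is locally compact, $S'$ can be taken open in $Y$.
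\end{prop}

\begin{proof}
Call $C\in\mathcal C$ essential if the inclusions that it parametrizes are essential. We claim that some essential $C$ occurs at a pair $(x,\ve)$ with $f(x)\in D$. Suppose not. Then for every such pair and every essential $C$, the set $T_C(x,\eta,\ve)$ is empty for arbitrarily small $\eta$, hence for all small $\eta$ by semialgebraicity. If $X$ is not locally compact, this says that $f_D$ satisfies (L). If $X$ is locally compact, it gives the hypothesis of Proposition~\ref{generic} for $f_D$, because a semialgebraic subset of $Y$ with empty interior is nowhere dense. Both cases contradict the assumption.

Take such $C$ and $x$, put $a=f(x)$, and let $Z$ be the piece of $Z_C$ containing $a$. Condition (L) fails at $x(a)$, so $a$ is a critical value. On the other hand, $f_Z$ satisfies (L) by Remark~\ref{remL}, and $Z$ is closed near $a$. Thus, for small $\eta$, the non-empty set $T(a,\eta)$ is disjoint from $\overline Z$. By (S4) we get $h(a,\eta)>\eta^e$ for small $\eta$, and therefore $a\in\overline{V_{C,Z}}$.

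Let $S\subset Z$ be the stratum of $D$ containing $a$, and let $S'\subset V_{C,Z}$ be a stratum of $D$ with $a\in\overline{S'}$. If $X$ is locally compact, the wing is open and the open strata are dense in $D$, so we can take $S'$ open.

Let $\delta$ be any c-arc from $S$ to $S'$. It starts at a point $a_0\in Z$, which may differ from $a$. Take points $t_i\in\delta\setminus\{a_0\}$ converging to $a_0$. By the definition of the wing there are $a_i\in Z$ and $\eta_i>0$ with
\[
 t_i\in T(a_i,\eta_i),\qquad \eta_i^e<\dist(t_i,Z)\leq|t_i-a_0| .
\]
Hence $\eta_i\to0$. Since $|t_i-a_i|<\eta_i$, we have $a_i\to a_0$, and so $x(a_i)\to x(a_0)$ and $\ve(a_i)\to\ve(a_0)$. For any $\eta\in(0,\ve(a_0)/2)$ and all large $i$, it follows that
\[
 B(x(a_i),\eta_i)\subset B(x(a_0),\eta)\subset B(x(a_0),\ve(a_0)/2)\subset B(x(a_i),\ve(a_i)).
\]
As $C$ is essential, $\iota_{t_i}(x(a_0),\eta,\ve(a_0)/2)$ is essential for all large $i$. So $f_\delta$ does not satisfy (L) at $x(a_0)$. By Theorem~\ref{local}, it is not a Serre fibration.
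\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We use the stratification $\St$ of Section~\ref{sec42}. Clearly (2) implies (1), and (1) implies (3) and (4).

Assume (3), where we require $S'$ to be open if $X$ is locally compact. Then $f_D$ satisfies (L) by Proposition~\ref{wing}. Each inclusion $F_{t_0}\subset X_{\delta_S}$ is an equivalence, so all strata are good by Lemma~\ref{push}. Proposition~\ref{global} gives (2). If $D$ contains no critical value, then (L) holds by Remark~\ref{remL}, and the same argument applies to any stratification.

Assume that $X$ is locally compact and (4) holds. Again $f_D$ satisfies (L) by Proposition~\ref{wing}. The stratum $S_0$ containing $t_0$ is good. Every open stratum $S'\ne S_0$ has $t_0$ in its closure, so it is good by Lemma~\ref{carc} applied to $\delta_{S_0,S'}$. Every remaining stratum meets the closure of an open one, so it is good by the same lemma. Proposition~\ref{global} gives (2).
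\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Condition (b) says that each inclusion $F_{t_0}\subset X_{\delta_S}$ is an equivalence. It is therefore necessary, and (a) is necessary by Lemma~\ref{serremilnor}.

Conversely, (a) implies that $f_D$ satisfies (L), by Lemma~\ref{selection} at the critical points and by Remark~\ref{remL} at the others. If $X$ is locally compact and (a) is known only for the arcs running in a dense semialgebraic set $Z$, we reach the same conclusion by applying Lemma~\ref{selection} to $Z$ and then using Proposition~\ref{generic}. By (b) and Lemma~\ref{push}, all strata are good, and Proposition~\ref{global} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(1) Apply Theorem~\ref{thm1} at every point of $Y$, with semialgebraic s-arcs. It shows that $f$ is locally, and hence globally, a Hurewicz fibration.

(2) Regard the coefficients of $f$ as parameters. Let $T(f,x,\eta,\ve)$ be the interior of the set of $t\in B(f(x),\eta)$ such that $\iota_t(x,\eta,\ve)$ is essential. By (S1) these sets form a semialgebraic family. Whenever $T(f,x,\eta,\ve)$ is not empty, choose semialgebraically a ball $B(v,r)$ inside it. Let $e$ be an integer that satisfies (S4) for $r$ and for all coordinates of $v$, viewed as functions of $\eta$ with parameter $(f,x,\ve)$. It depends only on $m,n,d$. Put $q=e!$ and $N=eq$.

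Suppose that $f$ is a Serre fibration over all polynomial arcs of degree at most $N$ in $U$, and let $D\subset U$ be a small ball. If $f_D$ does not satisfy (L), then Proposition~\ref{generic} gives $x\in X_D$ and $\ve>0$ such that $T(f,x,\eta,\ve)\ne\emptyset$ for all small $\eta$. We have $r(\eta)>\eta^e$ for small $\eta$, and $v(\eta)\to f(x)$ as $\eta\to0$. By Puiseux's theorem, $v(s^q)$ is a convergent power series in $s$. Its Taylor polynomial $\gamma$ of degree $N$ satisfies
\[
 |\gamma(s)-v(s^q)|<s^N<r(s^q)
\]
for small $s>0$. Hence $\iota_{\gamma(s)}(x,s^q,\ve)$ is essential for these $s$. Since $F_{f(x)}$ is locally contractible, $\gamma$ is not constant. An initial piece of it is thus a polynomial arc $\delta\subset D$ of degree at most $N$ such that $f_\delta$ does not satisfy (L) at $x$. This contradicts Theorem~\ref{local}.

So $f_D$ satisfies (L). Since $f$ is a Serre fibration over each segment from $t_0$ to a point $t\in D'$, all the maps $c_t$ are equivalences by~\eqref{eqc}. By Proposition~\ref{global}, $f_D$ is a Serre fibration. The converse is clear.

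(3) We claim that $f$ is a Serre fibration over a neighborhood of $t_0$ if and only if there is $\rho>0$ such that, for $W=Y\cap B(t_0,\rho)$, the map $f_W$ satisfies (L) and $F_t\subset X_W$ is an equivalence for all $t\in W$. Necessity follows from Theorem~\ref{local} and the contractibility of small balls. Sufficiency follows from~\eqref{eqc} and Proposition~\ref{global}, applied to a small ball inside $W$. By (S1) and the Tarski--Seidenberg theorem, this condition is semialgebraic in $t_0$. For polynomial maps of bounded degree it is semialgebraic jointly in $t_0$ and the coefficients. Both assertions follow.
\end{proof}

\section{Examples}

\begin{ex}\label{ex1}
In this example a saddle point escapes to infinity without affecting the homotopy type of the fibers. On $\R^3$ with coordinates $(x,y,z)$, put
\[
 w=yz-1,\qquad p=xw,
\]
and define $f=(f_1,f_2):\R^3\to\R^2$ by
\[
 f_1=p-p^2x=xw(1-x^2w),\qquad f_2=z(p^2-1).
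\]
We write $(t,u)$ for the points of the target.

\begin{claim}\label{cl1}
For $|t|<1$, the fiber $F_{(t,u)}$ has five components, and they are contractible.
\end{claim}

\begin{proof}
Let $u\ne0$. On the fiber we have $z=u/(p^2-1)\ne0$ and $y=(w+1)/z$. So $(x,w)$ identifies the fiber with the plane curve $\{p-p^2x=t,\ p\ne\pm1\}$. Where $p\ne0$, we have $x=(p-t)/p^2\ne0$ and $w=p/x$. Hence this part is parametrized homeomorphically by
\[
 p\in\R\setminus\{-1,0,t,1\}.
\]
If $t\ne0$, this is the whole fiber, and it consists of five intervals. If $t=0$, there are four intervals, which lie on $\{x^2w=1\}$, and the fifth component is the cross $\{xw=0\}$.

Let $u=0$. Then $z=0$ or $p=\pm1$. The first case gives the line $\{z=0,\ -x-x^3=t\}$, on which $w=-1$. In the second case $x=p-t$ and $w=p/(p-t)>0$, so each sign of $p$ gives a hyperbola $yz=w+1$. The fiber is thus a disjoint union of five curves homeomorphic to $\R$.
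\end{proof}

\begin{claim}\label{cl2}
The fiber $F_0$ contains no critical point.
\end{claim}

\begin{proof}
On the line $\{x=z=0\}$ we have $df_1=-dx$ and $df_2=-dz$. On the hyperbolas we have $xz\ne0$, so $(x,p,z)$ are local coordinates. The Jacobian determinant of $f$ with respect to $(x,p)$ is $-2zp^3\ne0$.
\end{proof}

\begin{claim}\label{cl3}
For any stratification, $f$ is a Serre fibration over every semialgebraic s-arc $\delta$ at $0$.
\end{claim}

\begin{proof}
The origin and the four points $(\alpha,2\beta,\beta)$ with $\alpha,\beta\in\{\pm1\}$ form a core $K$ of $F_0$. By Claim~\ref{cl2} and the implicit function theorem, the inclusion of $K$ extends to a continuous family $c_{(t,u)}:K\to F_{(t,u)}$ for small $(t,u)$. We check that the five image points lie in different components.

If $u=0$, they are separated by the value of $p$ and the sign of $z$. Let $u\ne0$. At the image of $(\alpha,2\beta,\beta)$, the value of $p$ is close to $\alpha$, and $p^2-1=u/z$ has the sign of $\beta u$. These four points therefore lie in the four different intervals adjacent to $\pm1$. At the image of the origin we have $w<0$, so $p=t/(1-x^2w)$ lies between $0$ and $t$. This point is in the middle interval if $t\ne0$, and on the cross if $t=0$. By Claim~\ref{cl1}, every $c_{(t,u)}$ is an equivalence.

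The map $f_\delta$ is locally trivial over $\delta\setminus\{0\}$, so it satisfies (L) by Claim~\ref{cl2} and Remark~\ref{remL}. Proposition~\ref{global}, applied to $f_\delta$, shows that it is a Serre fibration near $0$. Hence it is a Serre fibration.
\end{proof}

\begin{claim}\label{cl4}
The value $0$ is homotopically atypical.
\end{claim}

\begin{proof}
For $u\ne0$, the point $(0,-1/u,-u)$ lies over $(0,u)$ and satisfies $x=w=0$. Near it, the functions $x$, $w'=w(1-x^2w)$ and $f_2$ are coordinates, and $f=(xw',f_2)$. As $t\to0$ with $t\neq0$, both branches of $\{xw'=t,\ f_2=u\}$ approach this point, and they cannot be joined within the fiber in the coordinate neighborhood. So (L) fails at this point. By Theorem~\ref{local}, $f$ is not a Serre fibration over any ball centered at $0$.
\end{proof}
\end{ex}

In the next two examples we use the following consequence of Proposition~\ref{global}: a semialgebraic map that satisfies (L) and has contractible fibers is a Serre fibration.

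\begin{ex}\label{ex2}
For $k\geq2$, define $f:\R^3\to\R^2$ by
\[
 f(x,y,z)=(y^k+x^3-xy^{2k}+zy^{3k},\ y).
\]
The critical points form the $z$-axis, which is $F_0$. The fiber over $(t,0)$ is the line $\{x^3=t,\ y=0\}$. For $u\ne0$, the substitution $x=u^k\xi$ identifies $F_{(t,u)}$ with the curve
\begin{equation}\label{cubic}
 \xi^3-\xi+z=\frac{t-u^k}{u^{3k}} .
\end{equation}
Thus all fibers are diffeomorphic to $\R$. A surjective smooth submersion whose fibers are all diffeomorphic to a Euclidean space is locally trivial~\cite[Corollary 31]{Mei02}. Therefore $\{0\}$ and $\R^2\setminus\{0\}$ form a stratification for $f$.

\begin{claim}\label{cl5}
The map $f$ is a Serre fibration over every polynomial arc $\delta$ of degree less than $k$, but $0$ is homotopically atypical.
\end{claim}

\begin{proof}
For the first assertion it is enough to verify (L) for $f_\delta$ at the critical points of $f$. Parametrize $\delta$ by polynomials $(t(s),u(s))$ of degree less than $k$, shifting the parameter so that $t(0)=u(0)=0$. If $u\equiv0$, the equation $x^3=t(s)$ determines $x$. If $u\not\equiv0$, then either $t\equiv0$ or $t$ vanishes to order less than $k$ at $0$. In both cases the right-hand side of~\eqref{cubic} tends to infinity in absolute value as $s\to0$. So, for bounded $z$ and small $s$, the monic cubic equation for $x$ has exactly one real solution. This solution depends continuously on $(s,z)$, since it is bounded and has a closed graph. Hence $f_\delta$ is topologically the projection $(s,z)\mapsto s$ near each point of $F_0$, and (L) holds.

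Over the arc $t=u^k$, the right-hand side of~\eqref{cubic} is $0$. The two points of the fiber with $(\xi,z)=(0,0)$ and $(1,0)$ tend to the origin of $\R^3$ as $u\to0$. Every path that joins them in the fiber passes through $(\xi,z)=(1/2,3/8)$. So (L) fails at the origin, and Theorem~\ref{local} gives the second assertion.
\end{proof}
\end{ex}

\begin{ex}
Local compactness cannot be omitted in Theorem~\ref{thm1}~(4). Let $f:X\to\R^2$ be the projection $(t,v)\mapsto t$ of
\[
 X=(\R^2\times\R^2)\setminus\{(t,v)\mid t_1>0,\ t_2=0,\ v_1=t_1,\ v_2\geq0\}.
\]
Each fiber is a plane or a slit plane, hence contractible. The slits accumulate at the point of $X$ with $t=0$ and $v=(0,1)$, where (L) fails. So $0$ is homotopically atypical. Now take any stratification for $f$ in which the ray $\{t_1\geq0,\ t_2=0\}$ is a union of strata. If a semialgebraic arc $\delta$ runs in an open stratum, it meets this ray at most in its initial point. Then $X_\delta$ is open in $\delta\times\R^2$, so $f_\delta$ satisfies (L) and is a Serre fibration.
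\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $n=1$. Every arc in $D$ has an initial piece that lies in a single stratum or in one of the chosen s-arcs. By Lemma~\ref{serremilnor}, all Milnor fibers over $D$ are contractible, and Theorem~\ref{thm2} applies.

For $(m,n)=(3,2)$, assertions (1) and (2) are given by Examples~\ref{ex1} and~\ref{ex2}. For $m>n\geq2$, replace $f$ by
\[
 \R^3\times\R^{n-2}\times\R^{m-n-1}\to\R^2\times\R^{n-2},\qquad(a,b,b')\mapsto(f(a),b).
\]
Its fibers are those of $f$ multiplied by $\R^{m-n-1}$, and they do not depend on $b$. The proofs of Claims~\ref{cl2}--\ref{cl5} apply unchanged, with $(t,u)$ denoting the first two coordinates of the target. In Example~\ref{ex2} the stratification now consists of $\{0\}\times\R^{n-2}$ and its complement.
\end{proof}

\begin{thebibliography}{BCR98}

\bibitem[BCR98]{BCR98} J.~Bochnak, M.~Coste and M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, Berlin, 1998.

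\bibitem[DK84]{DK84} H.~Delfs and M.~Knebusch, {\it Separation, retractions and homotopy extension in semialgebraic spaces}, Pacific J. Math. {\bf 114} (1984), 47--71.

\bibitem[Dri98]{Dri98} L.~van den Dries, {\it Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem[DH58]{DH58} E.~Dyer and M.-E.~Hamstrom, {\it Completely regular mappings}, Fund. Math. {\bf 45} (1958), 103--118.

\bibitem[HL84]{HL84} H.V.~H\`a and D.T.~L\^e, {\it Sur la topologie des polyn\^omes complexes}, Acta Math. Vietnam. {\bf 9} (1984), 21--32.

\bibitem[HS23]{HS23} D.~Hansen and P.~Scholze, {\it Relative perversity}, Comm. Amer. Math. Soc. {\bf 3} (2023), 631--668.

\bibitem[Hat75]{Hat75} A.E.~Hatcher, {\it Higher simple homotopy theory}, Ann. of Math. {\bf 102} (1975), 101--137.

\bibitem[Hu65]{Hu65} S.-T.~Hu, {\it Theory of Retracts}, Wayne State University Press, Detroit, 1965.

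\bibitem[Hur55]{Hur55} W.~Hurewicz, {\it On the concept of fiber space}, Proc. Nat. Acad. Sci. U.S.A. {\bf 41} (1955), 956--961.

\bibitem[IN22]{IN22} M.~Ishikawa and T.-T.~Nguyen, {\it Relative homotopy groups and Serre fibrations for polynomial maps}, arXiv:2208.10055.

\bibitem[IN24]{IN24} M.~Ishikawa and T.-T.~Nguyen, {\it Atypical values at infinity of real polynomial maps with $2$-dimensional fibers}, arXiv:2404.12709.

\bibitem[JT17]{JT17} C.~Joi\c{t}a and M.~Tib\u{a}r, {\it Bifurcation values of families of real curves}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 147} (2017), 1233--1242.

\bibitem[JT18]{JT18} C.~Joi\c{t}a and M.~Tib\u{a}r, {\it Bifurcation set of multi-parameter families of complex curves}, J. Topol. {\bf 11} (2018), 739--751.

\bibitem[JT25]{JT25} C.~Joi\c{t}a and M.~Tib\u{a}r, {\it Bifurcations of polynomial maps with diffeomorphic and connected fibers}, arXiv:2507.20269.

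\bibitem[Mei02]{Mei02} G.~Meigniez, {\it Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. {\bf 354} (2002), 3771--3787.

\bibitem[Mic56]{Mic56} E.~Michael, {\it Continuous selections II}, Ann. of Math. {\bf 64} (1956), 562--580.

\bibitem[Suz74]{Suz74} M.~Suzuki, {\it Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\mathbb C^2$}, J. Math. Soc. Japan {\bf 26} (1974), 241--257.

\bibitem[TZ99]{TZ99} M.~Tib\u{a}r and A.~Zaharia, {\it Asymptotic behaviour of families of real curves}, Manuscripta Math. {\bf 99} (1999), 383--393.

\bibitem[Ung69]{Ung69} G.S.~Ungar, {\it Conditions for a mapping to have the slicing structure property}, Pacific J. Math. {\bf 30} (1969), 549--553.

\bibitem[Whi65]{Whi65} H.~Whitney, {\it Tangents to an analytic variety}, Ann. of Math. {\bf 81} (1965), 496--549.

\end{thebibliography}

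\end{document}
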